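\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Sparse lattice embeddings and distance labels of median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a median graph with $n$ vertices and let $k\le\log n$ be the degree of its cube polynomial. It is proved that $G$ embeds isometrically into an integer lattice so that every vertex has only $O(k\log n)$ nonzero coordinates, and that this bound is best possible. Consequently, the vertices of $G$ can be given labels of $O(k\log^2 n)=O(\log^3 n)$ bits such that the distance between two vertices is determined by their two labels alone. This solves the problem of finding a polylogarithmic distance labeling for all median graphs, and the label length is of optimal order for every fixed $k$. It is also proved that for ample graphs, a class containing both median graphs and daisy cubes, the optimal label length is $n^{1/3}$ up to a polylogarithmic factor.
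\end{abstract}

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C12, 05C78, 05C75, 06A07

\section{Introduction}
\label{sec:intro}

In this paper we prove that every median graph has a short system of addresses from which its distances can be read off. Addresses of this kind are a principal reason for embedding a graph isometrically into a hypercube, since each vertex becomes a binary word and the distance becomes the Hamming distance. The words, however, can have length $n-1$ in a graph with $n$ vertices.

Our starting point is the work of Klav\v{z}ar and Mollard~\cite{km} on daisy cubes. They showed that the cube polynomial of a daisy cube is determined by the weights of its vertices, and that daisy cubes satisfy the equality $C_G(-1)=1$ known for trees and median graphs. (See~\cite{zxx1,zxx2} for recent developments.) Daisy cubes and trees have another feature in common. A word of a daisy cube contains at most $\log n$ ones, so it can be written down with $O(\log^2 n)$ bits. In a tree, labels of $O(\log^2 n)$ bits likewise suffice to determine distances~\cite{peleg}, and $\Omega(\log^2 n)$ bits are necessary~\cite{gppr}. Do median graphs also admit labels of polylogarithmic length?

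Chepoi, Dragan, and Vax\`es~\cite{cdv} obtained $O(\log^2 n)$ bits for squaregraphs. Chepoi, Labourel, and Ratel~\cite{clr} obtained $O(\log^3 n)$ bits for median graphs without a $3$-cube and left the general case open. Berg\'e, Ducoffe, and Habib~\cite{bdh} constructed a distance oracle for all median graphs which stores polylogarithmically many bits at each vertex, but a query in it also consults the records of other vertices. To our knowledge the question has remained open even for median graphs without a $4$-cube. One cannot simply embed the graph into a Cartesian product of a few trees, since already median graphs without a $3$-cube require arbitrarily many factors~\cite{bv}. We answer the question affirmatively for all median graphs.

The paper is organized as follows. The necessary notions are collected at the end of this section. In Section~\ref{sec:width} we define the local width of a partial cube, bound it for median graphs, and relate it to embeddings into integer lattices. Section~\ref{sec:sparse} contains the main result (Theorem~\ref{thm:median}): a median graph of dimension $k$ has an isometric lattice embedding with $O(k\log n)$ nonzero coordinates per vertex. This gives distance labels of $O(k\log^2 n)$ bits, and so also improves the bound of~\cite{clr} to the optimal one. We derive consequences for routing, universal graphs, and dimension reduction, and show that the number of nonzero coordinates cannot be lowered. In the last section we determine the optimal label length for ample graphs up to a polylogarithmic factor.

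Throughout, graphs are finite and connected and have at least two vertices, $\log$ is the binary logarithm, and $[h]=\{1,\ldots,h\}$. The {\em hypercube} $Q_h$ has the vertex set $\{0,1\}^h$, two words being adjacent if they differ in one position. A {\em partial cube} is an isometric subgraph of a hypercube. A {\em daisy cube} is a subgraph of $Q_h$ induced by a set of words that is closed under changing ones to zeros. A graph is {\em median} if for any three vertices there is a unique vertex, their {\em median}, that lies on a shortest path between each two of them. Median graphs are partial cubes, and the median of three words is their coordinatewise majority. The {\em cube polynomial} $C_G(x)$ has the number of induced $j$-cubes of $G$ as its coefficient of $x^j$. We call its degree the {\em dimension} of $G$. It is at most $\log|V(G)|$.

A nonempty set $Y\subseteq\{0,1\}^h$ {\em shatters} $S\subseteq[h]$ if all $2^{|S|}$ words occur as restrictions of members of $Y$ to $S$. We use the following standard facts, see~\cite{bcdk} and~\cite[Sections 2 and 3]{ccmw}.
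\begin{itemize}
\item[(A1)] $Y$ shatters at least $|Y|$ sets. If equality holds, then $Y$ and the subgraph of $Q_h$ induced by it are called {\em ample} (or {\em lopsided}~\cite{lawrence}).
\item[(A2)] An ample graph is an isometric subgraph of $Q_h$. If it shatters $S$, then it contains a subcube whose set of directions is $S$.
\item[(A3)] Median graphs and daisy cubes are ample.
\end{itemize}

A {\em lattice embedding} of $G$ is a map $\varphi:V(G)\to\ZZ^N$ with $\|\varphi(u)-\varphi(v)\|_1=d(u,v)$ for all $u,v$. It is {\em $s$-sparse} if each $\varphi(u)$ has at most $s$ nonzero coordinates. Finally, a class of graphs has {\em distance labels of $b(n)$ bits} if for every $n$ there is a function $f$ with the following property. The vertices of any graph in the class with at most $n$ vertices can be assigned binary strings $L(u)$ of length at most $b(n)$ so that $d(u,v)=f(L(u),L(v))$ for all $u,v$. The point is that $f$ does not depend on the graph.

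\section{Examples and basic properties of the local width}
\label{sec:width}

Let $G$ be a partial cube with $n$ vertices and let $r$ be a vertex of $G$, called the {\em root}. We always embed $G$ into $Q_h$ so that $r=0^h$ and no coordinate is constant. Every coordinate then changes along some edge of a spanning tree, hence $h\le n-1$. The sets
$$H_i=\{u\in V(G):\ u_i=1\},\qquad i\in[h],$$
will be called the {\em halfspaces} of $(G,r)$. So we consider only the halfspaces that avoid the root. If $xy$ is an edge with $x\notin H_i$ and $y\in H_i$, then
\begin{equation}
\label{eq:halfspace}
H_i=\{v:\ d(v,y)<d(v,x)\}\,,
\end{equation}
and no $H_j$ with $j\ne i$ separates $x$ from $y$. In particular, the sets $H_i$ are distinct. The distance between two vertices is the number of halfspaces that {\em separate} them, that is, contain exactly one of them.

\begin{definition}
The {\em local width} of a family of sets is the largest number of its members that are pairwise incomparable under inclusion and have a common element. The local width of $(G,r)$ is the local width of its family of halfspaces.
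\end{definition}

Here are some examples.
\begin{itemize}
\item A tree has local width $1$, since two of its halfspaces are either nested or disjoint.
\item A daisy cube of dimension $k$ rooted at $0^h$ has local width at most $k$, since no vertex lies in more than $k$ halfspaces.
\item The cycle $C_{2m}$ has local width $m$, since its $m$ halfspaces have equal size and contain the vertex opposite to the root.
\end{itemize}

\begin{lemma}
\label{lem:pair}
If $H_i$ and $H_j$ are incomparable and intersect, then $V(G)$ shatters $\{i,j\}$.
\end{lemma}

\proof
The root gives the pattern $00$, a common vertex gives $11$, and incomparability gives $10$ and $01$.
\qed

\begin{proposition}
\label{prop:median-width}
If $G$ is a median graph of dimension $k$, then $(G,r)$ has local width at most $k$ for every root $r$.
\end{proposition}

\proof
Let the halfspaces $H_i$, $i\in S$, be pairwise incomparable and have a common vertex. We show by induction on $|T|$ that every $T\subseteq S$ is shattered. Sets of size at most one are shattered, and pairs are shattered by Lemma~\ref{lem:pair}. Let $|T|\ge3$, let $p\in\{0,1\}^T$, and let $i_1,i_2,i_3\in T$ be distinct. By induction, for each $a\in[3]$ there is a vertex that agrees with $p$ on $T\setminus\{i_a\}$. The median of these three vertices agrees with $p$ on $T$. Hence $S$ is shattered, and $|S|\le k$ follows from (A2) and (A3).
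\qed

A {\em chain} is a nonempty family of sets that is totally ordered by inclusion. Its largest member is its {\em head}. If a family $\cH$ of subsets of $V$ is partitioned into chains $\cC_1,\ldots,\cC_N$, then the {\em load} of $u\in V$ is the number of heads containing $u$. With the partition we associate the map $\varphi:V\to\ZZ^N$ given by
$$\varphi_j(u)=|\{H\in\cC_j:\ u\in H\}|\,.$$
The connection between nested halfspaces and lattice embeddings is well known. Eppstein~\cite{eppstein} used it, together with matchings, to minimize $N$. We need the following version of it, which keeps track of the nonzero coordinates.

\begin{lemma}
\label{lem:chains}
(i) For any partition of $\cH$ into chains, $\|\varphi(u)-\varphi(v)\|_1$ is the number of members of $\cH$ separating $u$ from $v$. The number of nonzero coordinates of $\varphi(u)$ is the load of $u$.

(ii) If a partial cube $G$ has an $s$-sparse lattice embedding, then for every root $r$ the halfspaces of $(G,r)$ can be partitioned into chains so that all loads are at most $2s$.
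\end{lemma}

\proof
(i) The members of $\cC_j$ containing $u$ are its $\varphi_j(u)$ largest ones. Hence exactly $|\varphi_j(u)-\varphi_j(v)|$ members of $\cC_j$ separate $u$ from $v$, and $\varphi_j(u)\neq0$ if and only if $u$ lies in the head of $\cC_j$.

(ii) Translating the embedding we get a $2s$-sparse lattice embedding $\psi$ with $\psi(r)=0$. Let $H$ be a halfspace and let $xy$ be an edge with $x\notin H$ and $y\in H$. The vectors $\psi(x)$ and $\psi(y)$ differ in a single coordinate $j$, say $\sigma\psi_j(x)=a-1$ and $\sigma\psi_j(y)=a$, where $\sigma\in\{1,-1\}$. By~\eqref{eq:halfspace} we have $H=\{v:\sigma\psi_j(v)\ge a\}$, and $a\ge1$ because $r\notin H$. Assign $H$ to the pair $(j,\sigma)$. The halfspaces assigned to one pair form a chain, and each vertex $v$ in its head satisfies $\sigma\psi_j(v)>0$. So $v$ lies in at most $2s$ heads.
\qed

\section{Sparse lattice embeddings}
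\label{sec:sparse}

Incomparable sets belong to different chains, so in any partition into chains some load is at least the local width. The next theorem says that this trivial bound can always be attained up to a logarithmic factor. For the halfspaces of a tree such a partition is given by the heavy path decomposition~\cite{st}.

\begin{theorem}
\label{thm:chains}
Let $\cH$ be a family of $h\ge1$ distinct nonempty subsets of an $n$-element set $V$. If $\cH$ has local width at most $k$, then it can be partitioned into chains so that all loads are at most
$$2k(1+\ln h)+\log n+1\,.$$
Such a partition can be found in time polynomial in $n$ and $h$.
\end{theorem}

Following Fulkerson~\cite{fulkerson} we describe partitions into chains by matchings. Let $\Gamma$ be the bipartite graph with a left and a right copy of $\cH$, in which a left vertex $H$ is adjacent to a right vertex $K$ if $H\subsetneq K$. Given a matching $M$ of $\Gamma$, link each matched left vertex to its mate. This partitions $\cH$ into chains, and every partition into chains arises in this way. The heads are the left vertices not covered by $M$, and we denote their set by $B(M)$.

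We first control the average load with respect to an arbitrary distribution. The counting of antichains in the proof is in the spirit of Lomonosov's bound for cross-free families, cf.~\cite{kpt}.

\begin{lemma}
\label{lem:average}
Let $\cH$ be as in Theorem~\ref{thm:chains}. If $\mu$ is a probability distribution on $V$, then $\Gamma$ has a matching $M'$ with
$$\sum_{H\in B(M')}\mu(H)\le k(1+\ln h)\,.$$
\end{lemma}

\proof
List the members of $\cH$ as $K_1,\ldots,K_h$ in nonincreasing order of measure, breaking ties in favor of larger sets. Then every set is preceded by all its proper supersets. Let $\Gamma_t$ be the subgraph of $\Gamma$ induced by the two copies of $\{K_1,\ldots,K_t\}$. The right vertex $K_t$ is isolated in $\Gamma_t$.

We construct maximum matchings $M_t$ of $\Gamma_t$, starting with $M_0=\emptyset$. As $M_{t-1}$ is maximum in $\Gamma_{t-1}$, any augmenting path for it in $\Gamma_t$ has the left vertex $K_t$ as an end. If there is such a path, then we augment along it, and otherwise we put $M_t=M_{t-1}$. The matching numbers of $\Gamma_{t-1}$ and $\Gamma_t$ differ by at most one, so $M_t$ is maximum. Moreover, $M_t$ and $M_{t-1}$ cover the same left vertices among $K_1,\ldots,K_{t-1}$. Let $M'=M_h$.

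Suppose that $K_t$ is the $j$th member of $B(M')$ in our list. Then $M_t$ leaves exactly $j$ left vertices of $\Gamma_t$ uncovered, so $\{K_1,\ldots,K_t\}$ cannot be partitioned into fewer than $j$ chains. By Dilworth's theorem~\cite{dilworth} it contains $j$ pairwise incomparable sets. Each of them has measure at least $\mu(K_t)$, and each element of $V$ lies in at most $k$ of them. Therefore $j\mu(K_t)\le k$. Summing over $j$ we get the bound $k(1+\frac12+\cdots+\frac1h)\le k(1+\ln h)$.
\qed

To pass from the average to the maximum we give exponentially large weights to the elements of high load, as is done in the construction of spanning trees of low crossing number~\cite{cw}.

\medskip
\noindent{\bf Proof (of Theorem~\ref{thm:chains}).}
Let $M$ be a matching of $\Gamma$ and let $\ell(u)$ be the load of $u$ in the corresponding partition. Set
$$\Phi(M)=\sum_{u\in V}2^{\ell(u)},\qquad \mu(u)=\frac{2^{\ell(u)}}{\Phi(M)}\,.$$
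Let $M'$ be the matching given by Lemma~\ref{lem:average} for this $\mu$, and put
$$a=\sum_{H\in B(M)}\mu(H)=\sum_{u\in V}\mu(u)\ell(u),\qquad a'=\sum_{H\in B(M')}\mu(H)\,.$$
For every $u$ we have $\log\Phi(M)=\ell(u)+\log(1/\mu(u))$. We average this equality with respect to $\mu$. Since the entropy of $\mu$ is at most $\log n$, we obtain
\begin{equation}
\label{eq:entropy}
\max_{u\in V}\ell(u)\le\log\Phi(M)\le a+\log n\,.
\end{equation}
If $a\le2a'+1$, then by~\eqref{eq:entropy} the matching $M$ gives the required partition. Suppose therefore that $a>2a'+1$. We will find a matching with a substantially smaller value of $\Phi$.

Let $H\in B(M)\setminus B(M')$. The left vertex $H$ is covered by $M'$ but not by $M$. Hence it is an end of a component $P_H$ of the symmetric difference of $M$ and $M'$, and $P_H$ is an alternating path starting with an edge of $M'$. Let $M_H$ be the matching obtained from $M$ by switching along $P_H$. There are two possibilities.
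\begin{itemize}
\item The other end of $P_H$ is a left vertex $H'$. Then the last edge of $P_H$ is in $M$, so $H'\in B(M')\setminus B(M)$ and $B(M_H)=(B(M)\setminus\{H\})\cup\{H'\}$. Different sets $H$ yield different paths and hence different sets $H'$.
\item The other end of $P_H$ is a right vertex. Then $B(M_H)=B(M)\setminus\{H\}$, and we put $H'=\emptyset$.
\end{itemize}
In passing from $M$ to $M_H$, the term $2^{\ell(u)}$ is halved for $u\in H\setminus H'$, doubled for $u\in H'\setminus H$, and unchanged otherwise. Consequently,
\begin{equation}
\label{eq:switch}
\Phi(M_H)\le\Bigl(1-\tfrac12\mu(H)+\mu(H')\Bigr)\Phi(M)\,.
\end{equation}
The common members of $B(M)$ and $B(M')$ contribute nonpositively to $a-2a'$, and each member of $B(M')\setminus B(M)$ occurs at most once as $H'$. Thus
$$\sum_{H\in B(M)\setminus B(M')}\bigl(\mu(H)-2\mu(H')\bigr)\ge a-2a'>1\,.$$
Some term of this sum exceeds $1/h$, and for the corresponding $H$ the inequality~\eqref{eq:switch} gives $\Phi(M_H)\le(1-\frac1{2h})\Phi(M)$.

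Now start with the empty matching and repeat this step as long as $a>2a'+1$. Every matching satisfies $n\le\Phi(M)\le n2^h$, so the process stops after fewer than $2h^2$ steps. A step consists of $h$ searches for an augmenting path and of arithmetic with integers of $O(h+\log n)$ bits, so the running time is polynomial.
\qed

Applying Theorem~\ref{thm:chains} to the halfspaces of a median graph, and using Proposition~\ref{prop:median-width} and Lemma~\ref{lem:chains}(i), we arrive at our main result.

\begin{theorem}
\label{thm:median}
If $G$ is a median graph of dimension $k$ with $n$ vertices, then $G$ has an $s$-sparse lattice embedding $\varphi:V(G)\to\{0,1,\ldots,n-1\}^N$, where $N<n$ and
$$s=\lfloor 2k(1+\ln n)+\log n+1\rfloor=O(k\log n)\,.$$
The embedding can be computed in polynomial time.
\end{theorem}

More generally, by Lemma~\ref{lem:chains} the least sparsity of a lattice embedding of a partial cube of local width $w$ lies between $w/2$ and $O(w\log n)$. In the consequences below, $\varphi$ and $s$ are as in Theorem~\ref{thm:median}.

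\begin{corollary}
\label{cor:labels}
Median graphs of dimension at most $k$ have distance labels of $O(k\log^2 n)$ bits. In particular, the class of all median graphs has distance labels of $O(\log^3 n)$ bits.
\end{corollary}

\proof
The label of $u$ is the sorted list of the pairs $(j,\varphi_j(u))$ with $\varphi_j(u)\ne0$. It takes at most $2s\lceil\log n\rceil$ bits. Merging two such lists gives $d(u,v)=\|\varphi(u)-\varphi(v)\|_1$ with $O(s)$ arithmetic operations. For the second assertion recall that $k\le\log n$.
\qed

Trees are median graphs of dimension $1$ and require $\Omega(\log^2 n)$ bits~\cite{gppr}. Hence for every fixed $k\ge1$ the optimal label length for median graphs of dimension at most $k$ is $\Theta(\log^2 n)$.

The labels can also tell in which direction to leave a vertex, however large its degree.

\begin{corollary}
\label{cor:routing}
The labels of Corollary~\ref{cor:labels} can be extended by at most $2s$ bits so that, for distinct vertices $u$ and $v$, their labels determine $\varphi(u')$ for a neighbor $u'$ of $u$ on a shortest $u,v$-path.
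\end{corollary}

\proof
Number the chains in nonincreasing order of the sizes of their heads. For each $j$ with $\varphi_j(u)\ne0$, record whether $u$ has a neighbor obtained by increasing this coordinate, and whether it has one obtained by decreasing it. If one of the recorded moves leads towards $\varphi(v)$, then we take it. Suppose that none does. We claim that we may increase the first coordinate $j$ with $\varphi_j(u)=0<\varphi_j(v)$.

The median of $u$, $v$, and the root is $u$. Indeed, otherwise the first edge of a shortest path from $u$ to this median would decrease a coordinate and lead towards $v$. So every halfspace separating $u$ from $v$ contains $v$.

Let $H$ be any largest halfspace separating $u$ from $v$, and let $y$ be nearest to $u$ among the vertices of $H$ that lie on shortest $u,v$-paths. If another halfspace $K$ separated $u$ from $y$, then it would also separate $u$ from $v$, so there would be a vertex $x\in H\setminus K$. The median of $u$, $y$, and $x$ would then lie in $H\setminus K$ and between $u$ and $y$, contrary to the choice of $y$. Hence $y$ is a neighbor of $u$. The move to $y$ is not a recorded one, so it changes a coordinate from $0$ to $1$, and $H$ is the head of its chain.

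It follows that $j$ exists and that the head of the $j$th chain is itself a largest halfspace separating $u$ from $v$. The previous paragraph applied to this head proves the claim.
\qed

Let $U_{n,s}$ be the subgraph of the grid $\{0,1,\ldots,n-1\}^n$ induced by the vectors with at most $s$ nonzero coordinates. It is the grid analogue of the daisy cube formed by the words of weight at most $s$, and it has at most $n^{2s}$ vertices. Theorem~\ref{thm:median} thus yields the following.

\begin{corollary}
There is a graph with $2^{O(\log^3 n)}$ vertices that contains every median graph with $n$ vertices as an isometric subgraph.
\end{corollary}

Another consequence concerns dimension reduction. General $n$-point subsets of $\ell_1$ need $n^{\Omega(1)}$ dimensions for any fixed distortion~\cite{bc}. Charikar and Sahai~\cite{cs} showed that polylogarithmically many dimensions suffice for trees, and their idea of merging coordinates now applies to all median graphs.

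\begin{corollary}
If $G$ is a median graph of dimension $k$ with $n$ vertices and $0<\varepsilon<1$, then there is a map $\psi:V(G)\to\mathbb{R}^D$ with $D=O(\varepsilon^{-2}k\log^2 n)$ such that for all $u,v$,
$$(1-\varepsilon)\,d(u,v)\le\|\psi(u)-\psi(v)\|_1\le d(u,v)\,.$$
\end{corollary}

\proof
Distribute the $N$ coordinates independently and uniformly among $m=\lceil4s/\varepsilon\rceil$ groups. Let $A:\mathbb{R}^N\to\mathbb{R}^m$ be the linear map that adds up the coordinates in each group. For $u\ne v$ the vector $x=\varphi(u)-\varphi(v)$ has at most $2s$ nonzero coordinates, and each of them shares its group with another one with probability at most $\varepsilon/2$. So the random variable $1-\|Ax\|_1/\|x\|_1$ takes values in $[0,1]$ and has mean at most $\varepsilon/2$.

Take $R=\lceil12\varepsilon^{-1}\ln n\rceil$ independent copies $A_1,\ldots,A_R$ of $A$ and put $\psi=\frac1R(A_1\varphi,\ldots,A_R\varphi)$. The upper bound always holds. By the Chernoff bound, the lower bound fails for a given pair with probability at most $e^{-\varepsilon R/6}\le n^{-2}$. Hence some choice of the maps works for all pairs.
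\qed

We close the section by showing that Theorem~\ref{thm:median} is best possible up to a constant factor, in both parameters.

\begin{proposition}
\label{prop:tight}
For all $k,t\ge1$ there is a median graph of dimension $k$ with fewer than $2^{k+t+1}$ vertices that has no $s$-sparse lattice embedding with $s<kt/4$.
\end{proposition}

\proof
Take the complete binary tree of depth $t$ and replace each edge by a $k$-cube in which the two ends of the edge are antipodal. All blocks of the resulting graph $G$ are $k$-cubes, so $G$ is a median graph of dimension $k$. It has $1+(2^{t+1}-2)(2^k-1)$ vertices. Root $G$ at the root of the tree and let $\mu$ be the uniform distribution on the $2^t$ leaves of the tree.

For each $i\in[t]$, the $2^i$ cubes on the $i$th level give $k2^i$ pairwise incomparable halfspaces of measure $2^{-i}$. So any partition of the halfspaces into chains has at least $k2^i$ heads of measure at least $2^{-i}$. Let $\nu(x)$ be the number of heads of measure at least $x$. The average load of a leaf is the total measure of the heads, which equals
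$$\int_0^1\nu(x)\,dx\ \ge\ \sum_{i=1}^t\bigl(2^{-i}-2^{-i-1}\bigr)k2^i=\frac{kt}{2}\,.$$
Lemma~\ref{lem:chains}(ii) completes the argument.
\qed

For $t\ge k$ the lower bound is at least $\frac1{12}k\log n$, and for $t=k$ it is of order $\log^2 n$.

\section{Distance labels of ample graphs}
\label{sec:ample}

Let $G$ be an ample graph. The characteristic words of the sets shattered by $G$ form a daisy cube, and it is known that this daisy cube has the same cube polynomial as $G$, cf.~\cite{bcdk}. The formula of Klav\v{z}ar and Mollard~\cite{km} therefore reads
\begin{equation}
\label{eq:cube-poly}
C_G(p-1)=\sum_{S\ {\rm shattered}}p^{|S|}\,.
\end{equation}
In particular, all ample graphs satisfy the tree-like equality $C_G(-1)=1$, and one might expect Corollary~\ref{cor:labels} to extend to them. It does not, even in dimension $2$.

\begin{theorem}
\label{thm:ample}
Ample graphs have distance labels of $O(n^{1/3}\log^{5/3}n)$ bits. On the other hand, $\Omega(n^{1/3})$ bits are necessary already for ample graphs of dimension at most $2$.
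\end{theorem}

For the upper bound we split the coordinates into two parts. One part has small local width and is handled by Theorem~\ref{thm:chains}. For the other we use the following lemma.

\begin{lemma}
\label{lem:net}
Let $V$ and $J$ be sets of size at most $n$, and let $x(u)\in\{0,1\}^J$ for $u\in V$. Let $Z\subseteq V$, and suppose that each $x(u)$ is within Hamming distance $\delta$ of $x(z_u)$ for some $z_u\in Z$. Then the elements of $V$ can be given labels of $O((|Z|+\delta)\log n)$ bits such that the Hamming distance between $x(u)$ and $x(v)$ can be computed from the labels of $u$ and $v$ alone.
\end{lemma}

\proof
The vector $y(u)=x(u)-x(z_u)$ has at most $\delta$ nonzero entries. The label of $u$ contains these entries and their positions, the index of $z_u$ in $Z$, the weight $|x(u)|$, and the scalar products $x(u)\cdot x(z)$ and $y(u)\cdot x(z)$ for all $z\in Z$. Each term on the right-hand side of
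$$x(u)\cdot x(v)=x(u)\cdot x(z_v)+y(v)\cdot x(z_u)+y(u)\cdot y(v)$$
can be found from the two labels. The Hamming distance is $|x(u)|+|x(v)|-2\,x(u)\cdot x(v)$.
\qed

The lemma by itself gives a bound for all partial cubes.

\begin{corollary}
\label{cor:all}
Partial cubes have distance labels of $O(\sqrt n\log n)$ bits.
\end{corollary}

\proof
Let $\delta=2\lceil\sqrt n\,\rceil$ and let $Z$ be a maximal set of vertices with pairwise distances greater than $\delta$. Every vertex is within distance $\delta$ of $Z$. If $|Z|\ge2$, then the balls of radius $\delta/2$ around the vertices of $Z$ are disjoint and each has more than $\sqrt n$ vertices. So $|Z|\le\sqrt n$ and Lemma~\ref{lem:net} applies.
\qed

In an ample graph a smaller set $Z$ can be found. The right-hand side of~\eqref{eq:cube-poly} is the expected number of shattered sets that survive when each coordinate is retained with probability $p$. By (A1) this bounds the expected size of a random projection of $G$. Estimating separated sets by random projections is an idea of Dudley~\cite{dudley}.

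\medskip
\noindent{\bf Proof (of Theorem~\ref{thm:ample}).}
Let $G$ be an ample graph with $n$ vertices, rooted and embedded as in Section~\ref{sec:width}, and set
$$p=\left(\frac{\ln n}{n}\right)^{1/3},\qquad \delta=\frac{2\ln n}{p}\,.$$
Let $J$ be the set of coordinates that belong to more than $1/p$ shattered pairs. Since $G$ shatters exactly $n$ sets, $|J|\le2pn$. The distance $d(u,v)$ is the sum of the Hamming distances on $[h]\setminus J$ and on $J$, and we construct a label for each summand.

By Lemma~\ref{lem:pair}, the family $\{H_i: i\notin J\}$ has local width at most $1+1/p$. We may assume that it is nonempty. Using Theorem~\ref{thm:chains} and Lemma~\ref{lem:chains}(i), and listing the nonzero coordinates as in Corollary~\ref{cor:labels}, we get labels of $O(p^{-1}\log^2 n)=O(n^{1/3}\log^{5/3}n)$ bits for the first summand.

For the second summand, let $Z$ be a maximal set of vertices any two of which differ in more than $\delta$ coordinates from $J$. Choose $R\subseteq J$ by including each coordinate independently with probability $p$, and let $\xi$ be the number of distinct restrictions of the vertices of $G$ to $R$. Two given vertices of $Z$ agree on $R$ with probability at most $(1-p)^\delta\le n^{-2}$. Hence the expected number of such pairs is less than $1$, and $\mathbb{E}\,\xi\ge|Z|-1$. On the other hand, by (A1) the number $\xi$ is at most the number of shattered subsets of $R$, so that
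$$\mathbb{E}\,\xi\le\sum_{S\subseteq J,\ S\ {\rm shattered}}p^{|S|}\le1+p|J|+p^2n\le1+3p^2n\,.$$
Thus both $|Z|$ and $\delta$ are $O(n^{1/3}\log^{2/3}n)$. By the maximality of $Z$, Lemma~\ref{lem:net} applies to the restrictions of the vertices to $J$. It gives labels of $O(n^{1/3}\log^{5/3}n)$ bits for the second summand, and the upper bound is proved.

For the lower bound we use intervals in a partial linear space, a source of ample sets described in~\cite[Section 3.2]{ccmw}. Let $A$ be an $m\times m$ matrix with entries in $\{0,1\}$. Take $2m$ disjoint linearly ordered sets $L_1,\ldots,L_m,L'_1,\ldots,L'_m$ of size $m$, called lines. Whenever $A_{ij}=1$, identify the $j$th point of $L_i$ with the $i$th point of $L'_j$. Two lines then have at most one common point. Let $G_A$ be the subgraph of the hypercube induced by the characteristic words of the empty set and of all intervals of the lines. It has at most $1+m^2(m+1)\le3m^3$ vertices.

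A nonempty shattered set lies on a line. It has at most two points, because an interval containing two points of a line contains all the points between them. The nonempty intervals are in bijection with the points and the collinear pairs, by taking endpoints. Hence $G_A$ shatters at most $|V(G_A)|$ sets. So it is ample by (A1), and its dimension is at most $2$. By (A2),
$$d(L_i,L'_j)=2m-2A_{ij}\,.$$
Given $n\ge3$, take $m=\lfloor(n/3)^{1/3}\rfloor$ and suppose that labels of $b$ bits suffice. The labels of the $2m$ vertices $L_i,L'_j$ determine $A$. There are fewer than $2^{b+1}$ possible labels, so $2^{2m(b+1)}\ge2^{m^2}$ and $b\ge m/2-1$.
\qed

Two gaps remain. For median graphs of unbounded dimension the optimal label length is between $\Omega(\log^2 n)$ and $O(\log^3 n)$, and by Proposition~\ref{prop:tight} the upper bound cannot be improved by finding sparser embeddings. For arbitrary partial cubes, Theorem~\ref{thm:ample} and Corollary~\ref{cor:all} place the optimal exponent between $1/3$ and $1/2$, and we do not know its value.

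\end{document}
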